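\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\mc}{\mathcal}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\one}{\mathbf 1}
\newcommand{\nm}[1]{\lVert#1\rVert_\infty}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\med}{med}

\begin{document}

\title{Beyond regular designs: The minimax risk in the supremum norm for the mean of discretely observed functional data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the order of the minimax risk in the supremum norm for estimating the Hölder-smooth mean of a random field from noisy, discrete observations of $n$ independent copies. The result holds for every synchronous design in any dimension, without any condition on the position or the number of the design points, and equally for random designs with an arbitrary design distribution. The errors only need a finite variance, and the fields only need to be Hölder continuous in quadratic mean. The rate is an explicit function of the ordered numbers of observations in dyadic cubes. We then allow the sampling frequency to vary between curves, provided that the observations are not concentrated on $O(\log n)$ curves. The minimax risk is now given by the expected maximum of a branching random walk, and it can depend polynomially on the roughness of the individual curves. Finally, we obtain the rate for every deterministic asynchronous design if the number of observations per curve is bounded, or if only the variance of the fields is restricted.
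\end{abstract}

\noindent{\itshape Keywords.}\quad functional data, generic chaining, heavy tails, irregular design, minimax optimality, supremum norm

\section{Introduction}

In functional data analysis, the curves or images in a sample are recorded at finitely many points and with errors. How well their mean can be estimated depends on the number of curves and on where each of them is observed. Cai and Yuan \cite{CY} found the optimal rates in $L_2$ for a common grid and for independent random design points. Upper bounds in the supremum norm, the loss that matters for confidence bands, are given in \cite{LH,ZW}.

Berger, Hermann and Holzmann \cite{BHH} obtained the minimax rate in the supremum norm for synchronous designs, in which all curves share the same $p$ design points in $[0,1]^d$. For an $\alpha$-Hölder mean it is
\begin{equation}\label{eq:BHH}
\max\Big\{p_{\min}^{-\alpha},\ \Big(\frac{\log (np)}{np}\Big)^{\alpha/(2\alpha+d)},\ n^{-1/2}\Big\}.
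\end{equation}
Here the design is a Cartesian product with at least $p_{\min}$ points per axis, generated by Lipschitz densities bounded away from zero. The errors are sub-Gaussian, and the sample paths are Hölder continuous. For errors with $q\ge4$ moments and $d=1$ their upper bound has an additional term. Recently, Chang and Hu \cite{CH} derived minimax rates under uniform loss for bounded, manifold-valued curves with $d=1$ and equally many observations per curve, both on quasi-uniform grids and at independent uniform times. In ordinary regression with $d=1$, Gaïffas studied degenerate design densities for pointwise loss \cite{G05} and for a spatially weighted supremum loss \cite{G09}.

In this paper we remove the conditions on the synchronous design altogether, and replace the distributional conditions by bounds on second moments. Theorem~\ref{thm:equal} gives the minimax risk up to constants that depend neither on the design nor on $n$. It contains \eqref{eq:BHH}, covers random designs with any design distribution, and yields a necessary and sufficient condition for the parametric rate.

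When the curves are sampled at very different frequencies, the formula of Theorem~\ref{thm:equal} is no longer valid. The weighting schemes of \cite{ZW} attach one weight to each curve. We choose the weights separately at each scale and location. Theorem~\ref{thm:unequal} shows that this is optimal, and identifies the risk in terms of a branching random walk. Theorem~\ref{thm:det} treats deterministic asynchronous designs, including those with boundedly many points per curve, which the extension sketched in \cite{BHH} does not reach.

Our upper bounds combine medians of means \cite{NY} with generic chaining, an idea due to Bartl and Mendelson \cite{BM}. They also use a sampling inequality of the type known from scattered data approximation \cite{NWW}. The lower bounds use Gaussian priors, and Talagrand's majorizing measure theorem \cite{T} connects the two sides. This is reminiscent of the role of effective resistances in \cite{DLP}.

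Section~\ref{sec:model} sets up the model. Section~\ref{sec:equal} deals with a common sampling frequency, and Section~\ref{sec:unequal} with unequal frequencies and deterministic asynchronous designs. Section~\ref{sec:disc} describes what remains open. The theorems are proved in Section~\ref{sec:proofs}, and two supplementary propositions in the appendix.

\subsubsection*{Notation}

Let $T=[0,1]^d$. We write $|x|$ for the maximum norm of $x\in\mathbb R^d$ and $\nm{f}$ for the supremum norm on $T$. The partition of $T$ into $2^{ld}$ dyadic cubes of side $2^{-l}$ is $\mc D_l$. The cubes are half-open, except at the upper faces of $T$. For $S\in\mc D_l$ let $l(S)=l$, let $S^+\in\mc D_{l-1}$ be its parent, and let $S^*$ be the union of all cubes in $\mc D_l$ whose closure meets that of $S$. Then $S^*$ is a box and $S^*\subset(S^+)^*$.

Positive constants $c,C$ may change from line to line. They depend only on $d$ and on the parameters $\alpha,\beta,L,\sigma,\tau,C_Z,C_0,\kappa$ introduced below, unless stated otherwise. We write $a\lesssim b$ for $a\le Cb$, and $a\simeq b$ for $a\lesssim b\lesssim a$.

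\section{The model, smoothness classes and designs}\label{sec:model}

We observe the design points $x_{ij}\in T$ and
\begin{equation}\label{eq:model}
Y_{ij}=\mu(x_{ij})+Z_i(x_{ij})+\varepsilon_{ij},\qquad j=1,\dots,N_i,\quad i=1,\dots,n .
\end{equation}
The design of curve $i$ is the point measure $X_i=\sum_j\delta_{x_{ij}}$. The $X_i$ are independent and may be deterministic. The $Z_i$ are independent copies of a centered, jointly measurable field $Z$. The errors $\varepsilon_{ij}$ are independent and centered, with variance at most $\sigma^2$, where $\sigma>0$. Designs, fields and errors are mutually independent.

For $\alpha,L>0$ and $\ell=\lceil\alpha\rceil-1$, the class $\mc H(\alpha,L)$ consists of the functions with
\[
\lVert f\rVert_{\mc H}:=\max_{\gamma_1+\dots+\gamma_d\le\ell}\nm{\partial^\gamma f}+\max_{\gamma_1+\dots+\gamma_d=\ell}\ \sup_{x\ne y}\frac{|\partial^\gamma f(x)-\partial^\gamma f(y)|}{|x-y|^{\alpha-\ell}}\le L .
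\]
Fix $\tau>0$. For $0<\beta\le1$ let $\mc Z(\beta)$ be the class of fields with
\[
\E Z(x)^2\le\tau^2,\qquad \E\big(Z(x)-Z(y)\big)^2\le\tau^2|x-y|^{2\beta},\qquad x,y\in T,
\]
and let $\mc Z(0)$ be defined by the first condition alone. The class $\mc P_T(\beta,C_Z)$ of \cite{BHH} requires that $|Z(x)-Z(y)|\le M|x-y|^\beta$ almost surely, with $\E M^2+\E Z(0)^2\le C_Z$. It is contained in $\mc Z(\beta)$ for $\tau^2=2C_Z$. The class $\mc Z(\beta)$ also admits paths with jumps when $\beta\le1/2$.

For a class $\mc Z$ of fields, the minimax risk is
\[
R(\mc Z)=\inf_{\hat\mu}\ \sup\ \E\nm{\hat\mu-\mu},
\]
where the supremum is over $\mu\in\mc H(\alpha,L)$, $Z\in\mc Z$ and all error distributions as above. All our lower bounds already hold for $\mc N(0,\sigma^2)$ errors.

\begin{assumption}[Design]\label{ass:design}
There are a probability measure $\nu$ on $T$, numbers $p_1\ge\dots\ge p_n\ge1$ and a constant $C_0\ge1$ such that the intensity measures $\lambda_i=\E X_i$ satisfy
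\[
C_0^{-1}p_i\,\nu\le\lambda_i\le C_0\,p_i\,\nu,\qquad \Var\Big(\int g\dd X_i\Big)\le C_0\int g^2\dd\lambda_i\quad\text{for all }g\in L_2(\nu).
\]
\end{assumption}

\begin{remark}
Nothing is assumed about $\nu$. \emph{Every} synchronous design with $p$ points satisfies Assumption~\ref{ass:design} with $C_0=1$, $p_i=p$ and $\nu$ the empirical measure of the points, since the variance is zero. The assumption also holds with $C_0=1$ if curve $i$ is observed at $p_i$ independent draws from $\nu$, at a Poisson process with intensity $p_i\nu$, or at the points of a synchronous design which are kept independently with probability $p_i/p$.
\end{remark}

\section{Optimal rates for a common sampling frequency}\label{sec:equal}

Let $a$ be a nonnegative function on the dyadic cubes, and let $a_{J,1}\le a_{J,2}\le\dots\le a_{J,2^{Jd}}$ be its ordered values on $\mc D_J$. With $1/0=\infty$, set
\begin{equation}\label{eq:rho}
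\Psi_J(a)=\max_{1\le k\le 2^{Jd}}\sqrt{\frac{\log(k+1)}{a_{J,k}}},\qquad \rho(a)=\inf_{J\ge0}\big\{2^{-J\alpha}+\Psi_J(a)\big\}.
\end{equation}

\begin{theorem}\label{thm:equal}
Let $\alpha>0$ and $0<\beta\le1$, and let Assumption~\ref{ass:design} hold with $p_1=\dots=p_n=p$. Then for all $n\ge1$, $p\ge1$ and $\nu$,
\[
R\big(\mc Z(\beta)\big)\ \simeq\ R\big(\mc P_T(\beta,C_Z)\big)\ \simeq\ n^{-1/2}+\rho(np\,\nu).
\]
\end{theorem}

For a synchronous design, $np\,\nu(Q)$ is the number of observations in the cube $Q$. The term $2^{-J\alpha}$ is the error of recovering $\mu$ from its local averages at level $J$, and $\Psi_J$ is the largest error in estimating these averages. The fields contribute only $n^{-1/2}$. The proof is given in Section~\ref{sec:pf1}.

\subsubsection*{Discussion}

\begin{remark}[Regular designs]
For every $\nu$, at least half of the cubes in $\mc D_J$ have mass at most $2^{1-Jd}$. Hence $\Psi_J(np\nu)^2\gtrsim(J+1)2^{Jd}/(np)$. For the product designs of \cite{BHH} this is the true order when $2^J\le c\,p_{\min}$, and some cube is empty when $2^J\ge Cp_{\min}$, with constants depending on the design densities. Minimizing over $J$ gives \eqref{eq:BHH}. So \eqref{eq:BHH} remains valid without sub-Gaussian errors and without Hölder paths, and no design can improve on its second term.
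\end{remark}

\begin{remark}[The parametric rate]
Along a sequence of synchronous designs, the risk is $O(n^{-1/2})$ if and only if the following holds. There are $c>0$ and levels $J=J(n)$ with $2^{-J}=O(n^{-1/(2\alpha)})$ such that, for every $k$, the $k$-th least populated cube of $\mc D_J$ contains at least $c\log(k+1)$ design points. Summing over $k$ shows that any such design has $p\gtrsim n^{d/(2\alpha)}\log n$ points.
\end{remark}

\begin{remark}[Vanishing design densities]
Let $\nu$ have a density of order $(\max_{k>q}x_k)^\gamma$, which vanishes on a face of dimension $q<d$. Here $\gamma>0$, and constants may depend on it. For $1\le j\le2^J$, the cube of rank $2^{Jq}j^{d-q}$ has mass of order $2^{-J(d+\gamma)}j^\gamma$. Therefore $\Psi_J^2\simeq(1+qJ)2^{J(d+\gamma)}/(np)$, and the minimax risk is of order
\[
n^{-1/2}+\Big(\frac{1+q\log(np)}{np}\Big)^{\alpha/(2\alpha+d+\gamma)} .
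\]
If the density vanishes at a single point, there is no logarithm. Similarly, the synchronous design $x_j=(j/p)^{1/(1+\gamma)}$ in $d=1$ has the rate $n^{-1/2}+p^{-\alpha/(1+\gamma)}$. The intermediate regime in \eqref{eq:BHH} is then absent.
\end{remark}

\section{Unequal sampling frequencies and deterministic asynchronous designs}\label{sec:unequal}

\subsubsection*{Unequal sampling frequencies}

For a dyadic cube $S$ with $\nu(S^*)>0$ define
\begin{equation}\label{eq:s}
u_{iS}=\frac{p_i}{1+p_i\,\nu(S^*)\,4^{-\beta l(S)}},\qquad P_S=\sum_{i=1}^nu_{iS},\qquad \Delta_S=\frac1{\nu(S^*)}-\frac1{\nu((S^+)^*)},\qquad s_S^2=\frac{\Delta_S}{P_S},
\end{equation}
with $\Delta_T=1$. The number $u_{iS}$ is the effective sampling frequency of curve $i$ at $S$. It saturates once the error from $Z_i$ exceeds the error from sampling. With independent standard normal variables $g_S$, consider the branching random walk and its expected maximum
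\[
W(Q)=\sum_{S\supset Q}s_S\,g_S,\qquad M_J=\E\max_{Q\in\mc D_J}|W(Q)| .
\]
The sum runs over the dyadic cubes containing $Q$, including $Q$. We set $M_J=\infty$ if $\nu(Q^*)=0$ for some $Q\in\mc D_J$. Let
\[
J_n=\big\lceil(2\alpha)^{-1}\log_2n\big\rceil,\qquad m_n=4(dJ_n+1).
\]

\begin{assumption}[No dominating curves]\label{ass:dom}
For some $\kappa>0$ we have $\sum_{i>m_n}p_i\ge\kappa\sum_{i=1}^np_i$.
\end{assumption}

Thus the $O(\log n)$ most densely sampled curves may not carry almost all observations. The ratio $p_1/p_n$ is unrestricted.

\begin{theorem}\label{thm:unequal}
Let $\alpha>0$ and $0<\beta<1$. Under Assumptions~\ref{ass:design} and~\ref{ass:dom},
\[
R\big(\mc Z(\beta)\big)\ \simeq\ \inf_{J\ge0}\big\{2^{-J\alpha}+M_J\big\}.
\]
The infimum may be restricted to $J\le J_n$, and the upper bound also holds for $\beta=1$.
\end{theorem}

The proof is given in Sections~\ref{sec:upper} and~\ref{sec:lower}. For regular $\nu$ the walk can be evaluated explicitly.

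\begin{proposition}\label{prop:dens}
Suppose that $\nu$ has a density between two positive constants. Let
\[
v_l=\sum_{i=1}^n\Big(4^{-\beta l}+\frac{2^{ld}}{p_i}\Big)^{-1},\qquad B_k=\{2^k-1,\dots,2^{k+1}-2\}.
\]
Then, with constants that also depend on the bounds for the density,
\[
M_J\simeq\sum_{k\ge0}2^{k/2}\Big(\sum_{l\in B_k,\ l\le J}\frac1{v_l}\Big)^{1/2}.
\]
\end{proposition}

\begin{remark}[New regimes]\label{rem:new}
Let $\nu$ be uniform and $n$ large.

(i) Fix $0<\theta<1$. Suppose that $\lceil n^\theta\rceil$ curves have a common frequency of at least $2^{(2\beta+d)J_n}$, and that the others have $p_i=1$. Then $v_l\simeq n^\theta4^{\beta l}+n2^{-ld}$ for $l\le J_n$. So $1/v_l$ grows geometrically until $2^l\simeq n^{(1-\theta)/(2\beta+d)}$ and decays geometrically afterwards. The minimax risk is of order
\[
\min\Big\{\Big(\frac{\log n}{n}\Big)^{\alpha/(2\alpha+d)},\ \sqrt{\log n}\ n^{-(2\beta+\theta d)/(4\beta+2d)}\Big\}.
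\]
This is polynomially slower than $n^{-1/2}$, however large the total number of observations is. If $\alpha\le\beta$, it is polynomially faster than the minimax rate for either of the two subsamples alone.

(ii) Let $\alpha>\beta$ and $p_i=\lceil(n/\max(i,n^{1-\beta/\alpha}))^{1+d/(2\beta)}\rceil$. Splitting the sum for $v_l$ at $i=n4^{-\beta l}$ gives $v_l\simeq n$ for $l\le J_n$. Hence $M_J\simeq(J+1)/\sqrt n$, and the minimax risk is of order $(\log n)/\sqrt n$. All scales contribute to this rate.
\end{remark}

Theorem~\ref{thm:unequal} is false without Assumption~\ref{ass:dom}.

\begin{proposition}\label{prop:counter}
Let $d=1$ and $\alpha<\beta\le1/2$. Let the design points be independent and uniform, with $p_1\ge2^{(2\beta+1)J_n}$ and $p_2=\dots=p_n=1$, where $n\ge2$. Then
\[
R\big(\mc Z(\beta)\big)\gtrsim n^{-\alpha/(2\alpha+1)},\qquad\text{whereas}\qquad \inf_J\big\{2^{-J\alpha}+M_J\big\}\lesssim\sqrt{\log n}\ n^{-\beta/(2\beta+1)} .
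\]
\end{proposition}

\subsubsection*{Deterministic asynchronous designs}

The next result needs neither Assumption~\ref{ass:design} nor Assumption~\ref{ass:dom}.

\begin{theorem}\label{thm:det}
Let $X_1,\dots,X_n$ be arbitrary deterministic designs, not all empty. Let $\chi(Q)$ be the number of curves with at least one design point in $Q$.
\begin{enumerate}
\item[(i)] We have $R(\mc Z(0))\simeq\rho(\chi)$.
\item[(ii)] If $N_i\le\bar p$ for all $i$, then $R(\mc Z)\simeq\rho(\chi)$ for every class $\mc Z\subset\mc Z(0)$ that contains $Z=0$, with constants that also depend on $\bar p$.
\end{enumerate}
\end{theorem}

Part (ii) applies to $\mc Z(\beta)$ and $\mc P_T(\beta,C_Z)$. Since $\chi\le n$, part (i) shows that no design achieves a better rate than $\sqrt{(\log n)/n}$ if only the variance of $Z$ is bounded. For two regular designs this effect appears in \cite[Theorem 3.2]{CH}.

\section{Discussion}\label{sec:disc}

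The results settle the order of the minimax risk for all synchronous designs. They do not give a single formula for all asynchronous designs. The main case left open is that of curves with $\beta>0$ which are densely observed on different parts of $T$. Increments along overlapping fragments can then be combined, and we do not know the resulting rate. We also do not know whether the lower bound in Theorem~\ref{thm:unequal} holds for $\beta=1$, or for the smaller class $\mc P_T(\beta,C_Z)$.

Our estimators are nonlinear and are constructed to establish the rates. They use $\alpha$, $L$, $\beta$ and the intensities $\lambda_i$. The latter are known for deterministic designs. Adaptation to unknown parameters and efficient computation are not addressed.

\section{Proofs}\label{sec:proofs}

\subsection{Auxiliary results}

We use the following two results from \cite[Chapter 2]{T}. Let $(\xi_t)_{t\in\mc U}$ be a centered Gaussian process on a finite set, and let $d_\xi(t,t')^2=\E(\xi_t-\xi_{t'})^2$. The constants are universal.
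\begin{enumerate}
\item[(T1)] If $\mc U_k\subset\mc U$ are nonempty with $\#\mc U_0=1$ and $\#\mc U_k\le2^{2^k}$, then
\[
\E\max_t\xi_t\le C\max_t\sum_{k\ge0}2^{k/2}d_\xi(t,\mc U_k).
\]
\item[(T2)] There are successively finer partitions $\mc A_k$ of $\mc U$ with $\#\mc A_0=1$ and $\#\mc A_k\le2^{2^k}$ such that
\[
\max_t\sum_{k\ge0}2^{k/2}\diam_\xi A_k(t)\le C\,\E\max_t\xi_t,
\]
where $A_k(t)$ is the element of $\mc A_k$ containing $t$.
\end{enumerate}
We also need the classical bound on the maximum of centered Gaussian variables $\xi_Q$, $Q\in\mc D_J$, with variances at most $1/a(Q)$:
\begin{equation}\label{eq:max}
\E\max_Q|\xi_Q|\lesssim\Psi_J(a).
\end{equation}
It follows from $\Prob(\max_Q|\xi_Q|>z\Psi_J(a))\le2\sum_k(k+1)^{-z^2/2}$. For independent variables with variances equal to $1/a(Q)$ the reverse bound also holds, as one sees by keeping only the $k$ largest variances.

Let $\med$ denote the lower median. If $V_1,\dots,V_m$ are independent with $\E(V_r-\vartheta)^2\le v$, then
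\begin{equation}\label{eq:med}
\Prob\big(|\med_rV_r-\vartheta|>z\sqrt v\big)\le(2/z)^m,\qquad z\ge1 .
\end{equation}
Indeed, at least $m/2$ of the $V_r$ must deviate by more than $z\sqrt v$. Each does so with probability at most $z^{-2}$, and there are at most $2^m$ subsets of indices.

\begin{lemma}\label{lem:samp}
For $f\in\mc H(\alpha,2L)$ and $J\ge0$,
\[
\nm{f}\le2\max_{Q\in\mc D_J}\inf_{Q^*}|f|+C\,2^{-J\alpha}.
\]
\end{lemma}

\begin{proof}
Let $h=2^{-J}$. Every point of $Q$ is within distance $2h$ of every point of $Q^*$, which gives the claim for $\alpha\le1$.

Let $\alpha>1$ and $0<r\le1$. Given $x$, choose a cube in $T$ of side $r$ containing $x$. On this cube, the Taylor polynomial of degree $\ell$ of $f$ at $x$ is bounded by $\nm{f}+Cr^\alpha$. By scaling and equivalence of norms on polynomials, $|\partial_kf(x)|\le Cr^{-1}(\nm{f}+r^\alpha)$. Therefore
\[
\nm{f}\le\max_Q\inf_{Q^*}|f|+C_1\frac hr\big(\nm{f}+r^\alpha\big),
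\]
with $C_1$ independent of $r$ and $h$. If $2C_1h\le1$, take $r=2C_1h$. Otherwise $\nm{f}\le2L\le Ch^\alpha$.
\end{proof}

Below, $\mc F_J$ denotes a finite subset of $\mc H(\alpha,L)$ which is $2^{-J\alpha}$-dense in the supremum norm. It exists by the Arzelà--Ascoli theorem.

\subsection{Proof of the upper bound in Theorem \ref{thm:unequal}}\label{sec:upper}

Let $0<\beta\le1$. By Jensen's inequality $M_J$ is nondecreasing in $J$. Since $P_T=\sum_ip_i/(1+p_i)\simeq n$, we have $M_0\simeq n^{-1/2}\ge2^{-J_n\alpha}$. So restricting the infimum to $J\le J_n$ changes it by at most a constant factor. Fix $J\le J_n$ with $M_J<\infty$.

Add a point $o$ to form $\mc U=\mc D_J\cup\{o\}$, and put $W(o)=0$. Define the functionals
\[
a_Q(f)=\frac1{\nu(Q^*)}\int_{Q^*}f\dd\nu,\qquad a_o(f)=0 .
\]
Let $\mc C(Q)$ be the set of dyadic cubes containing $Q$, and let $\mc C(o)=\emptyset$. Put $w_T=1$, and for $S\ne T$ put
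\[
w_S=\frac{\one_{S^*}}{\nu(S^*)}-\frac{\one_{(S^+)^*}}{\nu((S^+)^*)} .
\]
Then
\begin{equation}\label{eq:tele}
a_t(f)=\sum_{S\in\mc C(t)}\int w_Sf\dd\nu,\qquad d_W(t,t')^2=\sum_{S\in\mc C(t)\triangle\mc C(t')}s_S^2 .
\end{equation}

\begin{lemma}\label{lem:incr}
For $t,t'\in\mc U$ and $1\le m\le m_n$ there is an estimator $\hat D$ such that for all $z\ge1$,
\[
\Prob\Big(\big|\hat D-a_t(\mu)+a_{t'}(\mu)\big|>Cz\sqrt m\,d_W(t,t')\Big)\le(2/z)^m .
\]
\end{lemma}

\begin{proof}
\emph{Groups.} Split $\{1,\dots,n\}$ into its $m$ residue classes modulo $m$. For such a class $\mc G$ let $P^{\mc G}_S=\sum_{i\in\mc G}u_{iS}$. Since $u_{iS}$ is nonincreasing in $i$, we have $P_S^{\mc G}\ge m^{-1}\sum_{i>m_n}u_{iS}$. Since $u_{iS}/p_i$ is nondecreasing in $i$, the share of the indices $i>m_n$ in $\sum_iu_{iS}$ is at least their share in $\sum_ip_i$. By Assumption~\ref{ass:dom},
\begin{equation}\label{eq:group}
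P_S^{\mc G}\ge\kappa P_S/m .
\end{equation}

\emph{A linear estimator in each group.} Let $\mc C\subset\mc C(Q)$ for some $Q\in\mc D_J$, and let $q_i=\mathrm d\lambda_i/\mathrm d\nu\ge p_i/C_0$. Define
\[
c_{iS}=\frac{u_{iS}}{P_S^{\mc G}},\qquad f_i=\sum_{S\in\mc C}c_{iS}w_S,\qquad V^{\mc G}_{\mc C}=\sum_{i\in\mc G}\sum_{j=1}^{N_i}\frac{f_i(x_{ij})}{q_i(x_{ij})}\,Y_{ij}.
\]
Given $Z_i$, the $i$-th summand has mean $\int f_i(\mu+Z_i)\dd\nu$. By Assumption~\ref{ass:design}, its conditional variance is at most
\[
\frac{C_0}{p_i}\int f_i^2\,\big(\sigma^2+C_0(\mu+Z_i)^2\big)\dd\nu .
\]
As $\sum_{i\in\mc G}c_{iS}=1$, the statistic $V_{\mc C}^{\mc G}$ is unbiased for $\sum_{S\in\mc C}\int w_S\mu\dd\nu$, and
\begin{equation}\label{eq:var}
\Var V^{\mc G}_{\mc C}\le C\sum_{i\in\mc G}\frac1{p_i}\int f_i^2\dd\nu+\sum_{i\in\mc G}\E\Big(\int f_iZ\dd\nu\Big)^2 .
\end{equation}

If $S'\subsetneq S$, then $w_{S'}$ has $\nu$-integral zero and vanishes outside $S^*$, where $w_S$ is constant. So the $w_S$, $S\in\mc C$, are orthogonal in $L_2(\nu)$. Moreover $\int w_S^2\dd\nu=\Delta_S$. Using $u_{iS}\le p_i$, the first sum in \eqref{eq:var} is
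\[
\sum_{S\in\mc C}\Delta_S\sum_{i\in\mc G}\frac{c_{iS}^2}{p_i}\le\sum_{S\in\mc C}\frac{\Delta_S}{P_S^{\mc G}} .
\]

For the second sum let $\eta_S=\nu(S^*)\Delta_S\in[0,1]$. If $S\ne T$, then $\int w_SZ\dd\nu$ is $\eta_S$ times the difference between the $\nu$-averages of $Z$ over $S^*$ and over $(S^+)^*\setminus S^*$. It is zero if $\eta_S=0$. The set $(S^+)^*$ has diameter at most $6\cdot2^{-l(S)}$. Hence the standard deviation of $\int w_SZ\dd\nu$ is at most $6\tau\eta_S2^{-\beta l(S)}$, and this also holds for $S=T$. We use
\[
c_{iS}\le\frac{4^{\beta l(S)}}{\nu(S^*)P_S^{\mc G}},\qquad \sum_{i\in\mc G}c_{iS'}=1,\qquad \eta_{S'}\le1 .
\]
By Minkowski's inequality, the second sum in \eqref{eq:var} is then at most
\[
72\tau^2\sum_{\substack{S,S'\in\mc C\\ S'\subset S}}\eta_S\eta_{S'}2^{-\beta l(S)-\beta l(S')}\sum_{i\in\mc G}c_{iS}c_{iS'}
\le72\tau^2\sum_{S\in\mc C}\frac{\Delta_S}{P_S^{\mc G}}\sum_{l\ge l(S)}2^{-\beta(l-l(S))} .
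\]
With \eqref{eq:group} we obtain $\Var V^{\mc G}_{\mc C}\le Cm\sum_{S\in\mc C}s_S^2$.

\emph{The median.} By \eqref{eq:tele}, the $m$ independent statistics $V^{\mc G}_{\mc C(t)\setminus\mc C(t')}-V^{\mc G}_{\mc C(t')\setminus\mc C(t)}$ are unbiased for $a_t(\mu)-a_{t'}(\mu)$, with variance at most $Cm\,d_W(t,t')^2$. Let $\hat D$ be their median and apply \eqref{eq:med}.
\end{proof}

Take partitions $\mc A_k$ as in (T2) for $W$ on $\mc U$. Let $k^*\ge1$ be the least integer with $2^{k^*}\ge dJ+1$. Since $\#\mc U\le2^{2^{k^*}}$, we may assume that $\mc A_{k^*}$ consists of singletons. Also $2^{k^*+1}\le m_n$. Choose a point $t_A$ in each set $A$ of these partitions, with $t_{\mc U}=o$.

For $1\le k\le k^*$ and $A\in\mc A_k$ contained in $A'\in\mc A_{k-1}$, estimate $a_{t_A}(\mu)-a_{t_{A'}}(\mu)$ by Lemma~\ref{lem:incr} with $m=2^{k+1}$. Let $\hat a_Q$ be the sum of these estimates over $A=A_1(Q),\dots,A_{k^*}(Q)$. For $z\ge4$, the probability that any of the bounds in Lemma~\ref{lem:incr} fails is at most
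\[
\sum_{k\ge1}2^{2^k}(2/z)^{2^{k+1}}=\sum_{k\ge1}(8/z^2)^{2^k}\le16/z^2 .
\]
If none fails, then
\[
\max_Q|\hat a_Q-a_Q(\mu)|\le Cz\max_Q\sum_{k\ge1}2^{k/2}\diam_WA_{k-1}(Q)\le CzM_J .
\]
Integrating over $z$ gives $\E\max_Q|\hat a_Q-a_Q(\mu)|\lesssim M_J$.

Let $\hat\mu$ minimize $\max_Q|\hat a_Q-a_Q(f)|$ over $f\in\mc F_J$. Then
\[
\max_Q|a_Q(\hat\mu-\mu)|\le2\max_Q|\hat a_Q-a_Q(\mu)|+2^{-J\alpha}.
\]
Since $Q^*$ is connected, $\inf_{Q^*}|f|\le|a_Q(f)|$ for continuous $f$. Lemma~\ref{lem:samp} now yields $\E\nm{\hat\mu-\mu}\lesssim2^{-J\alpha}+M_J$. \qed

\subsection{Lower bounds from Gaussian priors}

\emph{Splines.} Fix $j_0$ with $2^{j_0}\ge\ell+3$. Let $\mc V_J$ be the space of tensor product splines on $T$ of coordinate degree $\ell+2$ with simple knots in $2^{-J-j_0}\mathbb Z$. These spaces are nested and consist of $C^{\ell+1}$ functions.

By equivalence of norms on each knot cell, derivatives of order $k\le\ell+1$ of $f\in\mc V_J$ are bounded by $C2^{Jk}\nm{f}$. Increments of the derivatives of order $\ell$ are therefore at most $C2^{J\ell}\nm{f}\min(1,2^J|x-y|)$. Consequently
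\begin{equation}\label{eq:bern}
\lVert f\rVert_{\mc H}\le C\,2^{J\alpha}\nm{f},\qquad f\in\mc V_J .
\end{equation}

For $S\in\mc D_l$, let $\psi_S\in\mc V_l$ be the sum of the B-splines of $\mc V_l$ that do not vanish identically on $S$. B-splines form a partition of unity, and their supports have side at most $2^{-l}$. So $\one_S\le\psi_S\le\one_{S^*}$, and $\psi_S$ is $C2^l$-Lipschitz. For $Q\in\mc D_J$ choose $S\in\mc D_{J+2}$ with $S^*\subset Q$, and put $\phi_Q=\psi_S$. Then $0\le\phi_Q\le\one_Q$ and $\nm{\phi_Q}=1$.

\emph{Information.} Let the errors be $\mc N(0,\sigma^2)$. Let $Z=\sum_k\zeta_ke_k$ be a finite sum with fixed functions $e_k$ and independent standard normal $\zeta_k$. Given the design, the data are Gaussian with mean $(\mu(x_{ij}))$ and a covariance matrix $\Sigma_X$ that does not depend on $\mu$. Define the quadratic forms
\[
I_X(f)=(f(x_{ij}))^\top\Sigma_X^{-1}(f(x_{ij})),\qquad I(f)=\E I_X(f).
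\]
Apply the identity $y^\top(BB^\top+\sigma^2\mathrm{Id})^{-1}y=\min_b\{\lVert b\rVert_2^2+\sigma^{-2}\lVert y-Bb\rVert_2^2\}$ to each curve. For any real numbers $b_{ik}$ this gives
\begin{equation}\label{eq:info}
I(f)\le\sum_{i=1}^n\Big\{\sum_kb_{ik}^2+\sigma^{-2}\int\Big(f-\sum_kb_{ik}e_k\Big)^2\dd\lambda_i\Big\}.
\end{equation}

\begin{lemma}\label{lem:prior}
Let $\mc V\ne\{0\}$ be a subspace of $\mc V_J$, and let $H\ge I$ be a positive definite quadratic form on $\mc V$. Let $G$ be the Gaussian element of $\mc V$ with density proportional to $e^{-H/2}$. Then
\[
R(\{Z\})\gtrsim\min\big(2^{-J\alpha},\,\E\nm{G}\big).
\]
In particular, $R(\{Z\})\gtrsim2^{-J\alpha}$ if $I(f)=0$ for some nonzero $f\in\mc V_J$.
\end{lemma}

\begin{proof}
By \eqref{eq:bern} there is $c_1>0$ such that every $f\in\mc V_J$ with $\nm{f}\le36c_12^{-J\alpha}$ lies in $\mc H(\alpha,L)$. Let $\delta=\min(c_12^{-J\alpha},\E\nm{G})$. After multiplying $H$ by a number at least one, we may assume that $\E\nm{G}=\delta$.

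Use coordinates on $\mc V$ in which $H$ is the identity matrix, and take $\mu=G$ as the prior. The posterior is Gaussian with covariance $K_X=(\mathrm{Id}+I_X)^{-1}$. Let $G'$ be an independent copy of $G$. By symmetry of the posterior and convexity of the norm, the Bayes risk is at least
\[
\E\nm{K_X^{1/2}G'}\ge\E\nm{BG'},\qquad B=\E K_X^{1/2}.
\]
Since $K_X\preceq\mathrm{Id}$ and matrix inversion is convex,
\[
B\succeq\E K_X\succeq(\mathrm{Id}+I)^{-1}\succeq\tfrac12\mathrm{Id}.
\]
Thus $B^2\succeq\frac14\mathrm{Id}$, and $BG'$ is distributed as $G'/2$ plus an independent centered Gaussian vector. So the Bayes risk is at least $\delta/2$.

It remains to deal with the prior mass outside $\mc H(\alpha,L)$. The Gaussian Poincaré inequality gives $\Var\nm{G}\le\max_x\E G(x)^2\le\pi\delta^2/2$, so that $\E\nm{G}^2\le3\delta^2$. Given an estimator $\hat\mu$, put $\tilde\mu=\hat\mu\,\one\{\nm{\hat\mu}\le72\delta\}$. If $\nm{G}\le36\delta$, then $G\in\mc H(\alpha,L)$ and $\nm{\tilde\mu-G}\le\nm{\hat\mu-G}$. Otherwise
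\[
\nm{\tilde\mu-G}\le3\nm{G}\le\nm{G}^2/(12\delta).
\]
Hence $\delta/2$ is at most the maximal risk of $\hat\mu$ plus $\delta/4$.

For the last claim take $\mc V=\mathbb Rf$ and let $H$ tend to zero.
\end{proof}

We will use the following observation. If $F_J\in[0,\infty]$ and $F_0\lesssim1$, then
\begin{equation}\label{eq:cross}
\sup_J\min(2^{-J\alpha},F_J)\gtrsim\inf_J\{2^{-J\alpha}+F_J\}.
\end{equation}
To see this, let $J$ be the first level with $F_J\ge2^{-J\alpha}$. If there is none, the infimum is zero. The left side is at least $2^{-J\alpha}$. The right side is at most $2\cdot2^{-(J-1)\alpha}$ if $J\ge1$, and at most $1+F_0$ if $J=0$.

\begin{lemma}\label{lem:bumps}
Let $a(T)\ge1$. Suppose that for every $J$ the class $\mc Z$ contains a Gaussian field as above for which
\[
I\Big(\sum_{Q\in\mc D_J}y_Q\phi_Q\Big)\le C\sum_{Q\in\mc D_J}a(Q)\,y_Q^2\qquad\text{for all }(y_Q).
\]
Then $R(\mc Z)\gtrsim\rho(a)$.
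\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:prior} to the span of the $\phi_Q$ in $\mc V_{J+2}$, with $H=C\sum_Qa(Q)y_Q^2$. If some $a(Q)$ vanishes, use its last claim instead. The $\phi_Q$ have disjoint supports and height one. The reverse form of \eqref{eq:max} therefore gives $R(\mc Z)\gtrsim\min(2^{-J\alpha},\Psi_J(a))$. Conclude by \eqref{eq:cross}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:equal}}\label{sec:pf1}

\emph{Upper bound.} It suffices to consider $\mc Z(\beta)$. If $n<2m_n$, then $n$ is bounded by a constant, and $\hat\mu=0$ has risk at most $L\lesssim n^{-1/2}$. Otherwise Assumption~\ref{ass:dom} holds with $\kappa=1/2$, and Section~\ref{sec:upper} applies. By \eqref{eq:s},
\[
s_S^2=\frac{\Delta_S}{np}+\frac{\nu(S^*)\Delta_S\,4^{-\beta l(S)}}n,\qquad \nu(S^*)\Delta_S\le1 .
\]
So $W$ is distributed as the sum $W'+W''$ of two independent walks with these two increment variances. By telescoping,
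\[
\Var W'(Q)=\frac1{np\,\nu(Q^*)}\le\frac1{np\,\nu(Q)},
\]
and \eqref{eq:max} gives $\E\max_Q|W'(Q)|\lesssim\Psi_J(np\nu)$. Bounding $W''$ level by level,
\[
\E\max_Q|W''(Q)|\lesssim n^{-1/2}\sum_{l\ge0}2^{-\beta l}\sqrt{l+1}\lesssim n^{-1/2}.
\]
Hence $M_J\lesssim n^{-1/2}+\Psi_J(np\nu)$ for all $J$.

\emph{Lower bound.} Both classes contain $Z=0$. For this field \eqref{eq:info} gives
\[
I\Big(\sum_Qy_Q\phi_Q\Big)\le C_0\sigma^{-2}\sum_Qnp\,\nu(Q)y_Q^2 .
\]
By Lemma~\ref{lem:bumps}, the risk is at least of order $\rho(np\nu)$.

Both classes also contain the constant field $Z=c\,\zeta$ for small $c$. For a constant function $y$, \eqref{eq:info} with $b_i=y/c$ gives $I(y)\le ny^2/c^2$. Lemma~\ref{lem:prior}, with $J=0$ and $\mc V$ the constant functions, gives the lower bound $n^{-1/2}$. \qed

\subsection{Proof of the lower bound in Theorem \ref{thm:unequal}}\label{sec:lower}

By \eqref{eq:cross} it suffices to show that $R(\mc Z(\beta))\gtrsim\min(2^{-J\alpha},M_J)$ for each $J$. If $\nu(Q^*)=0$ for some $Q\in\mc D_J$, then $I(\psi_Q)=0$ for $Z=0$, and Lemma~\ref{lem:prior} applies. So assume $M_J<\infty$, and let
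\[
Z=c_0\sum_{l=0}^J\ \sum_{S\in\mc D_l}2^{-\beta l}\zeta_S\psi_S .
\]
At each point, at most $3^d$ functions $\psi_S$ of a given level are nonzero. Thus $\E Z(x)^2\le Cc_0^2$. Since $\beta<1$, also
\[
\E\big(Z(x)-Z(y)\big)^2\le Cc_0^2\sum_{l\ge0}4^{-\beta l}\min\big(1,4^l|x-y|^2\big)\le Cc_0^2|x-y|^{2\beta}.
\]
So $Z\in\mc Z(\beta)$ for a small constant $c_0$.

\medskip
\emph{Step 1: A Hardy inequality.} Fix $Q\in\mc D_J$ with center $x_Q$ and ancestors $T=Q_0\supset\dots\supset Q_J=Q$. We write $\Delta_k,P_k,s_k,u_{ik}$ for the quantities \eqref{eq:s} at $Q_k$. Let $\omega_k=1/\nu(Q_k^*)=\Delta_0+\dots+\Delta_k$. We claim that for $y_k\ge0$,
\begin{equation}\label{eq:hardy}
\int\Big(\sum_k\Delta_ky_k\one_{Q_k^*}\Big)^2\dd\nu\le5\sum_k\Delta_ky_k^2 .
\end{equation}
The sets $Q_k^*$ are nested, so the left side is at most
\[
2\sum_{j\le k}\frac{\Delta_j\Delta_k}{\omega_k}y_jy_k\le\sum_{j\le k}\frac{\Delta_j\Delta_k}{\omega_k}\Big(y_j^2\sqrt{\omega_j/\omega_k}+y_k^2\sqrt{\omega_k/\omega_j}\Big).
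\]
Comparison with integrals gives $\sum_{k\ge j}\Delta_k\omega_k^{-3/2}\le3\omega_j^{-1/2}$ and $\sum_{j\le k}\Delta_j\omega_j^{-1/2}\le2\omega_k^{1/2}$. This proves \eqref{eq:hardy}.

\medskip
\emph{Step 2: Test functions.} For $0\le l\le J$ put
\[
D_l(Q)^2=\sum_{k=l}^Js_k^2,\qquad f_{Q,l}=\sum_{k=l}^Js_k^2\,\psi_{Q_k}\in\mc V_J .
\]
Then $f_{Q,l}(x_Q)=D_l(Q)^2$, and $f_{Q,l}$ vanishes outside $Q_l^*$. We show that
\begin{equation}\label{eq:energy}
I(f_{Q,l})\lesssim D_l(Q)^2 .
\end{equation}
Call a level $k\in\{l,\dots,J\}$ dense for curve $i$ if $p_i\nu(Q_k^*)4^{-\beta k}\ge1$, and sparse otherwise. In \eqref{eq:info} take $b_{i,Q_k}=2^{\beta k}s_k^2/c_0$ for the dense levels, and set all other coefficients to zero.

At a dense level we have $4^{\beta k}\Delta_k\le4^{\beta k}/\nu(Q_k^*)\le2u_{ik}$. Hence
\[
\sum_Sb_{iS}^2\le\frac2{c_0^2}\sum_{k\text{ dense}}\frac{u_{ik}\Delta_k}{P_k^2}.
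\]
The residual in \eqref{eq:info} is the sum of $(\Delta_k/P_k)\psi_{Q_k}$ over the sparse levels, where $p_i\le2u_{ik}$. By \eqref{eq:hardy}, the integral of its square with respect to $\lambda_i$ is at most
\[
5C_0\,p_i\sum_{k\text{ sparse}}\frac{\Delta_k}{P_k^2}\le10C_0\sum_{k\text{ sparse}}\frac{u_{ik}\Delta_k}{P_k^2}.
\]
Summing over $i$ and using $\sum_iu_{ik}=P_k$ gives \eqref{eq:energy}.

\medskip
\emph{Step 3: The prior.} On $\mc V_J$ let $H(f)=I(f)+\epsilon\int f(x)^2\dd x$. Choose $\epsilon>0$ so small that $H(f_{Q,l})\lesssim D_l(Q)^2$ for all of the finitely many test functions. This is possible because $f_{Q,l}=0$ when $D_l(Q)=0$. Let $G$ be the corresponding Gaussian element.

For a linear functional $\Lambda$ we have $\E\Lambda(G)^2=\sup_{f\ne0}\Lambda(f)^2/H(f)$. Inserting the test functions gives
\begin{equation}\label{eq:res}
\E G(x_Q)^2\gtrsim D_0(Q)^2,\qquad \E\big(G(x_Q)-G(y)\big)^2\gtrsim D_l(Q)^2\quad\text{for }y\notin Q_l^* .
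\end{equation}
By Lemma~\ref{lem:prior} it remains to prove that $M_J\lesssim\E\nm{G}$.

\medskip
\emph{Step 4: Comparison with the walk.} Regard $G$ as a process on $\mc U=\mc D_J\cup\{o\}$, with values $G(x_Q)$ and $0$. We claim that every nonempty $A\subset\mc U$ can be split into at most $10^d$ pieces, each of $d_W$-diameter at most $C\diam_GA$.

If $A$ is a singleton, there is nothing to show. If $o\in A$, no splitting is needed, because $d_W(Q,o)=D_0(Q)\lesssim d_G(Q,o)$ by \eqref{eq:res}. Otherwise let $r>0$ be the largest distance between centers of cubes in $A$. Let $l$ be the least integer with $2^{-l}<r/4$, so that $r\le8\cdot2^{-l}$.

If $l>J$, then $r\le4\cdot2^{-J}$ and $\#A\le5^d$, and we split $A$ into singletons. If $l\le J$, we split $A$ according to the ancestor in $\mc D_l$, which gives at most $10^d$ pieces. For each $Q\in A$ there is $Q'\in A$ with $|x_Q-x_{Q'}|\ge r/2>2\cdot2^{-l}$. Then $x_{Q'}\notin Q_l^*$, and \eqref{eq:res} gives $D_l(Q)\lesssim\diam_GA$. Two cubes $Q,\tilde Q$ in the same piece satisfy $d_W(Q,\tilde Q)^2\le D_l(Q)^2+D_l(\tilde Q)^2$. This proves the claim.

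Now take partitions $\mc A_k$ as in (T2) for $G$, and split each of their elements in this way. Fix $k_1=k_1(d)$ with $10^d\le2^{2^{k_1}-1}$. Let $\mc U_{k+k_1}$ contain one point from each piece obtained from $\mc A_k$, and let $\mc U_k=\{o\}$ for $k<k_1$. Then $\#\mc U_k\le2^{2^k}$ for all $k$, and
\[
d_W(t,\mc U_{k+k_1})\lesssim\diam_GA_k(t),\qquad d_W(t,o)\lesssim\diam_GA_0(t).
\]
By symmetry, (T1) and (T2),
\[
M_J\le2\,\E\max_{t\in\mc U}W(t)\lesssim\max_t\sum_{k\ge0}2^{k/2}\diam_GA_k(t)\lesssim\E\nm{G}.
\]
This completes the proof. \qed

\subsection{Proof of Theorem \ref{thm:det}}

\emph{Upper bound.} It suffices to consider $\mc Z(0)$. Fix $J$ and let $\Psi=\Psi_J(\chi)$. If $\Psi\ge1/3$, use $\hat\mu=0$. Otherwise let $Q$ be the cube of rank $k$ in \eqref{eq:rho}, and put $m=\lceil2\log_2(k+1)\rceil$. Then
\[
2\le m\le5\log(k+1)\le\chi(Q).
\]
Select one observation in $Q$ from each of the $\chi(Q)$ curves that visit $Q$. Split these into $m$ groups of size at least $\chi(Q)/(2m)$. Let $\Phi_Q(f)$ be the median of the $m$ group averages of $Y_{ij}-f(x_{ij})$.

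For $f=\mu$ these averages are independent and centered, with variance at most $2m(\sigma^2+\tau^2)/\chi(Q)\le C\Psi^2$. For $z\ge4$, \eqref{eq:med} gives
\[
\Prob\big(|\Phi_Q(\mu)|>Cz\Psi\big)\le(2/z)^m\le(4/z)^2(k+1)^{-2}.
\]
Summing over $k$ and integrating over $z$ gives $\E\max_Q|\Phi_Q(\mu)|\lesssim\Psi$.

Let $\hat\mu$ minimize $\max_Q|\Phi_Q(f)|$ over $\mc F_J$. As $|\Phi_Q(f)-\Phi_Q(\mu)|\le\nm{f-\mu}$, the minimum is at most $\max_Q|\Phi_Q(\mu)|+2^{-J\alpha}$. On each $Q$, the function $\hat\mu-\mu$ either has a zero or has constant sign. The median is monotone and commutes with shifts, so in both cases
\[
\inf_Q|\hat\mu-\mu|\le|\Phi_Q(\hat\mu)-\Phi_Q(\mu)| .
\]
Lemma~\ref{lem:samp} gives $\E\nm{\hat\mu-\mu}\lesssim2^{-J\alpha}+\Psi$.

\emph{Lower bound.} For (i) take $Z=\tau\sum_{Q\in\mc D_J}\zeta_Q\phi_Q$, which lies in $\mc Z(0)$. For $f=\sum_Qy_Q\phi_Q$, choose $b_{iQ}=y_Q/\tau$ in \eqref{eq:info} if curve $i$ visits $Q$, and $b_{iQ}=0$ otherwise. The residual vanishes at the design points of curve $i$, so $I(f)\le\tau^{-2}\sum_Q\chi(Q)y_Q^2$.

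For (ii) take $Z=0$, which gives $I(f)\le\bar p\,\sigma^{-2}\sum_Q\chi(Q)y_Q^2$. In both cases Lemma~\ref{lem:bumps} applies. \qed

\appendix

\section{Proof of Proposition \ref{prop:dens}}

Let $S\in\mc D_l$. We have $\nu(S^*)\simeq2^{-ld}$, and hence $P_S\simeq2^{ld}v_l$. For $l\ge2$ the set $(S^+)^*\setminus S^*$ contains a cube of $\mc D_l$, so that $\Delta_S\simeq2^{ld}$. Thus $s_S^2\simeq1/v_l$ for $l\ne1$, while $s_S=0$ for $l=1$.

By Jensen's inequality, $M_J$ is nondecreasing in each variance $s_S^2$. So changing the variances by bounded factors changes $M_J$ by a bounded factor. Inserting increments of variance $1/v_1\simeq1/v_0$ at level one changes it by at most $CM_0$. We may therefore assume that $s_S^2=1/v_l$ at all levels.

Let $V_k=\sum_{l\in B_k,\,l\le J}1/v_l$. The part of the walk belonging to the levels in $B_k$ takes at most $2^{d2^{k+1}}$ values, each Gaussian with variance $V_k$. Its expected maximum is at most $C2^{k/2}V_k^{1/2}$, which gives the upper bound.

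For the lower bound, the terms with $k=0,1$ are at most $CM_0$. Keep only the increments in the blocks $B_k$ with $k\ge2$ of one fixed parity, which does not increase $M_J$. We descend the tree greedily. Suppose that $V_k>0$ and that a cube at the last level of $B_{k-2}$ has been chosen. It has $2^{d2^{k-1}}$ descendants at the last level of $B_{k-1}$. Continue each of them along a fixed path through $B_k$, stopping at level $J$ at the latest, and choose the path with the largest sum.

These sums are independent $\mc N(0,V_k)$ variables, and they are independent of the earlier choices. So the expected gain is at least $c\,2^{k/2}V_k^{1/2}$. Summing over $k$ and taking the better parity completes the proof. \qed

\section{Proof of Proposition \ref{prop:counter}}

For $l\le J_n$ we have $v_l\simeq4^{\beta l}+n2^{-l}$. So $1/v_l$ is at most of order $n^{-2\beta/(2\beta+1)}$, and decays geometrically on both sides of $2^l\simeq n^{1/(2\beta+1)}$. Proposition~\ref{prop:dens} with $J=J_n$ gives the second assertion.

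For the first, choose $J\ge1$ with $2^J\simeq n^{1/(2\alpha+1)}$. Put $f_Q=c_22^{-J\alpha}\phi_Q$ for $Q\in\mc D_J$. By \eqref{eq:bern}, $f_Q\in\mc H(\alpha,L)$ for small $c_2$. Let $U,U_1,\dots,U_n$ be uniform on $\mc D_J$ and let $\xi_1,\dots,\xi_n$ be random signs, all independent. Take the prior $\mu=f_U$, the fields $Z_i=\xi_if_{U_i}$, and Gaussian errors. Since $\beta\le1/2$,
\[
\E\big(Z_1(x)-Z_1(y)\big)^2\le Cc_2^2\,2^{-J}\min\big(1,2^J|x-y|\big)^2\le Cc_2^2|x-y|^{2\beta}.
\]
Hence $Z_1\in\mc Z(\beta)$ for small $c_2$.

Reveal $\xi_1$, the unordered pair $\{U,U_1\}$ and the fields $Z_2,\dots,Z_n$ to the statistician. With probability at least $1/4$ we have $\xi_1=1$ and $U\ne U_1$. On this event $\mu+Z_1=f_U+f_{U_1}$. So the first curve carries no information on which element of the pair is $U$, and both are equally likely.

The two candidates for $\mu$ are at distance $c_22^{-J\alpha}$. The Kullback--Leibler divergence between the corresponding laws of the other $n-1$ observations is at most $Cn2^{-J(2\alpha+1)}\le C$. For a divergence at most $C$, the two error probabilities of any test sum to at least $e^{-C}/2$ \cite[Lemma 2.6]{Ts}. The Bayes risk is therefore at least of order $2^{-J\alpha}\simeq n^{-\alpha/(2\alpha+1)}$. \qed

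\end{document}
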